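\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A characterization of diffusion coefficients admitting polynomially decaying supersolutions, with applications to parabolic and damped wave equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We determine all positive continuous coefficients $D$ and all exponents $\alpha<2$, $\sigma>0$ for which $\pa_tU-D(x)\Delta U=0$ has a supersolution comparable to $(1+t+\lr{x}^{2-\alpha})^{-2\sigma/(2-\alpha)}$. Sobajima and Wakasugi constructed such supersolutions when $|x|^{-\alpha}D(x)$ has a positive limit at infinity. Our criterion is necessary and sufficient. It consists of the inequality $2\sigma<N-\alpha$, a potential bound for $1/D$, and one elliptic inequality. The first application is a weighted $L^2$ estimate for the parabolic problem. The second concerns $\pa_t^2u-\Delta u+a(x)\pa_tu=0$ with $a$ merely comparable to $\lr{x}^{-\alpha}$, $\alpha<1$. For this equation we prove weighted energy estimates, the diffusion phenomenon, and the energy decay $t^{-\frac{N-\alpha}{2-\alpha}-1}$, which is optimal in $\R^N$.}
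\end{quote}

\section{Introduction}

We study positive supersolutions of
\begin{equation}\label{eq}
\pa_tU(x,t)-D(x)\Delta U(x,t)=0,\qquad (x,t)\in\Omega\times(0,\infty),
\end{equation}
where $D\in C(\R^N)$ is positive and nothing is assumed at infinity. Throughout, either $\Omega=\R^N$ with $N\ge1$, or $\Omega$ is an exterior domain with smooth boundary and $N\ge2$. For $\alpha<2$ and $\sigma>0$ we put
\[
\theta=2-\alpha,\quad \beta=\frac{2\sigma}{\theta},\quad \gamma=\frac{N-\alpha}{\theta},\quad
\Psi=1+t+\lr{x}^{\theta},\quad a=\frac1D,\quad d\mu=a\,dx,
\]
where $\lr{x}=\sqrt{1+|x|^2}$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

Reciprocals of supersolutions serve as weights in energy estimates. Todorova--Yordanov \cite{TY} built Gaussian weights from a solution of $\Delta A=a$ for radial $a$, and Sobajima--Wakasugi \cite{SW17} removed the symmetry. Polynomial weights were introduced in \cite{SW19} for $a=|x|^{-\alpha}$. The main theorem of \cite{SW21} states that if
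\begin{equation}\label{limit}
\lim_{|x|\to\infty}|x|^{-\alpha}D(x)=D_0>0
\end{equation}
and $2\sigma<N-\alpha$, then \eqref{eq} has a supersolution $U\asymp\Psi^{-\beta}$ with $|\pa_tU|\le C\Psi^{-\beta-1}$. It was refined to a strict supersolution in \cite{SW22}, again under \eqref{limit}. These constructions need a function $A$ for which $\Delta A/a$ is close to $1$ and $|\nabla A|^2/(aA)$ is at most slightly larger than $1/\gamma$. This is where \eqref{limit} enters.

Our aim is to find the exact condition on $D$.

\begin{definition}
We call $\sigma$ \emph{admissible} (for $D$, $\alpha$, $\Omega$) if some $U\in C^2(\overline\Omega\times[0,\infty))$ satisfies
\begin{equation}\label{super}
\pa_tU-D\Delta U\ge0,\qquad U\asymp\Psi^{-\beta}.
\end{equation}
\end{definition}

A multiple of such a $U$ is a supersolution with initial value $\lr{x}^{-2\sigma}$ in the sense of \cite{SW21}. The main result is the following.

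\begin{theorem}\label{main}
Let $D\in C(\R^N)$ be positive, $\alpha<2$ and $\sigma>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma$ is admissible.
\item[(b)] There is $U\in C^\infty(\R^N\times[0,\infty))$ which satisfies \eqref{super} on $\R^N\times[0,\infty)$ and
\begin{equation}\label{deriv}
|\pa_tU|\le C\Psi^{-\beta-1}.
\end{equation}
\item[(c)] $2\sigma<N-\alpha$, and the following two conditions hold with some $C>0$:
\begin{gather}
\int_0^{|x|/2}\frac{\mu(B(x,s))}{s^{N-1}}\,ds\le C|x|^{2-\alpha}\quad\text{for }|x|\ge1;\tag{K}\\
D\Delta w\le C\lr{x}^{\alpha-2}w\quad\text{for some }w\in C^2(\R^N)\text{ with }w\asymp\lr{x}^{-2\sigma}.\tag{H}
\end{gather}
\end{itemize}
If these hold and either $2\sigma>N-2$ or $D\le C\lr{x}^\alpha$, then $U$ in (b) can be chosen so that
\begin{equation}\label{strict}
\pa_tU-D\Delta U\ge c\Psi^{-\beta-1}.
\end{equation}
\end{theorem}

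In particular admissibility does not depend on $\Omega$, and it is preserved when $D$ is replaced by a comparable function. Condition (K) holds if $D\ge c\lr{x}^\alpha$. Condition (H) holds with $w=\lr{x}^{-2\sigma}$ if $D\le C\lr{x}^\alpha$. Neither pointwise bound is necessary.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $D\asymp\lr{x}^\alpha$, then $\sigma$ is admissible if and only if $2\sigma<N-\alpha$.
\item[(ii)] If $2\sigma\le N-2$, then $\sigma$ is admissible if and only if {\rm(K)} holds.
\item[(iii)] If $D$ is radial and $2\sigma>N-2$, then $\sigma$ is admissible if and only if $2\sigma<N-\alpha$ and $\mu(B(0,R))\asymp R^{N-\alpha}$ for $R\ge1$.
\item[(iv)] The set of admissible values of $2\sigma$ is empty, or $(0,N-2]$, or $(0,m_*)$ with $(N-2)_+<m_*\le N-\alpha$. If $N\ge3$, every such $m_*$ occurs for some $D\ge c\lr{x}^\alpha$ with $\mu(B(0,R))\asymp R^{N-\alpha}$ for $R\ge1$.
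\end{itemize}
\end{corollary}

\begin{remark}
Part (i) contains the main theorem of \cite{SW21}. It also shows that the range of $\sigma$ there cannot be enlarged by any choice of supersolution, self-similar or not. In (iv), $m_*$ is determined by the first Dirichlet eigenvalue of a spherical cap, so (H) cannot be replaced by a growth condition on $\mu$.

When $D\asymp\lr{x}^\alpha$, heat kernel bounds are accessible through the Harnack inequalities of Grigor'yan--Saloff-Coste \cite{GS}. Conditions (K) and (H) do not make $\mu$ a doubling measure, and we use no such bounds.
\end{remark}

The first application concerns the semigroup $T(t)$ generated by $D\Delta$ in $L^2(\Omega,d\mu)$ with the Dirichlet condition. We denote the norm of this space by $\|\cdot\|_\mu$.

\begin{proposition}\label{heat}
If $\sigma$ is admissible, then $\|\Psi^{\beta/2}T(t)f\|_\mu\le C\|\lr{x}^\sigma f\|_\mu$ for $t\ge0$. If $D\asymp\lr{x}^\alpha$ and $2\sigma>N-\alpha>0$, then $\|T(t)f\|_\mu\le C(1+t)^{-\gamma/2}\|\lr{x}^\sigma f\|_\mu$.
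\end{proposition}

The second application concerns the damped wave equation
\begin{equation}\label{dw}
\pa_t^2u-\Delta u+a(x)\pa_tu=0\ \text{ in }\Omega\times(0,\infty),\quad u|_{\pa\Omega}=0,\quad (u,\pa_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Put $\alpha_+=\max\{\alpha,0\}$, $\omega_0=1+t+\lr{x}^{\alpha_+}$ and
\[
E_\sigma=\int_\Omega\Big((|\nabla u_0|^2+u_1^2)\lr{x}^{2\sigma+\alpha_+}+u_0^2\lr{x}^{2\sigma-\alpha}\Big)dx,\qquad
\mathcal E(t)=\int_\Omega(|\nabla u|^2+u_t^2)\,dx .
\]

\begin{theorem}\label{wave}
Let $a\in C(\R^N)$ satisfy $a\asymp\lr{x}^{-\alpha}$ with $\alpha<1$. Let $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ with $E_\sigma<\infty$, and put $v(t)=T(t)[u_0+a^{-1}u_1]$.
\begin{itemize}
\item[(i)] If $2\sigma<N-\alpha$, then
\[
\sup_{t\ge0}\int_\Omega\big((|\nabla u|^2+u_t^2)\omega_0+au^2\big)\Psi^\beta dx+\int_0^\infty\!\!\int_\Omega au_t^2\,\omega_0\Psi^\beta\,dx\,dt\le CE_\sigma .
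\]
\item[(ii)] If $2\sigma<N-\alpha$, then
\[
\|u(t)-v(t)\|_\mu\le C(1+t)^{-\frac\beta2-\eta}\log(2+t)\,E_\sigma^{1/2},\qquad \eta=\frac{1-\alpha_+}{2-\alpha_+}\,\vartheta,
\]
where $\vartheta=\min\{1,2\sigma/\alpha\}$ for $\alpha>0$ and $\vartheta=1$ for $\alpha\le0$.
\item[(iii)] If $2\sigma>N-\alpha$, then
\[
\|u(t)\|_\mu^2\le C(1+t)^{-\gamma}E_\sigma,\qquad \mathcal E(t)\le C(1+t)^{-\gamma-1}E_\sigma .
\]
If moreover $\Omega=\R^N$ and $\int(au_0+u_1)\,dx\ne0$, then $\|u(t)\|_\mu^2\asymp t^{-\gamma}$ and $\mathcal E(t)\asymp t^{-\gamma-1}$ for large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) was proved in \cite{SW21} under \eqref{limit} with $0\le\alpha<1$. The exponents in (iii) are those of \cite{TY,SW17}, obtained there under \eqref{limit}, for compactly supported data, and with an arbitrarily small loss. Diffusion phenomena under \eqref{limit} are treated in \cite{SW16,SW18,SW21,SW22}. For $\alpha=0$ see also \cite{RTY,JR}. Recent resolvent approaches are \cite{AGRS}, for uniformly positive unbounded damping, and \cite{KLT}, for bounded and possibly degenerate damping.

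We do not claim that the remainder in (ii) is optimal. Under \eqref{limit} and a second-order assumption on the data, \cite{SW21} obtains a smaller one. Data in a weighted energy class are also the subject of \cite{So}, with which we have not compared (ii).
\end{remark}

Section 2 collects elementary facts. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3. Sections 4 and 5 contain the two applications.

\section{Preliminaries}

We write $B_R=B(0,R)$ and $m=2\sigma$, and we use \eqref{eq} in the form $a\pa_tU=\Delta U$. Fix a smooth, concave, nondecreasing function $F$ on $[0,\infty)$ with $F(s)=s$ for $s\le\frac12$ and $F(s)=1$ for $s\ge2$. Then $F(s)\asymp\min\{s,1\}$ and $sF'(s)\le F(s)$. Hence, for $g\ge 0$ and $V\ge0$,
\begin{equation}\label{trunc}
\Delta g\le Vg\quad\Longrightarrow\quad\Delta F(g)\le VF(g).
\end{equation}

For a ball or an annulus $O$, let $\tau_O$ solve $-\Delta\tau_O=a$ in $O$ with zero boundary values. It increases with $O$, and the mean value formula gives
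\begin{equation}\label{mean}
\tau_{B(x,R)}(x)=\frac1{|S^{N-1}|}\int_0^R\frac{\mu(B(x,s))}{s^{N-1}}\,ds .
\end{equation}

\begin{lemma}\label{lemK}
Assume {\rm(K)} and let $R\ge1$. Then $\mu(B_R)\le C(R^{N-\alpha}+\log R)$. If $\alpha<N$, then $\mu(B_R)\le CR^{N-\alpha}$ and $\tau_{B_R}\le CR^\theta$.
\end{lemma}
\begin{proof}
Restricting the integral in (K) to $s>|x|/4$ gives $\mu(B(x,|x|/4))\le C|x|^{N-\alpha}$. By covering, $\mu(B_{2R}\setminus B_R)\le CR^{N-\alpha}$. Summing over dyadic annuli gives the bounds for $\mu(B_R)$.

For $x\in B_R$ we have $\tau_{B_R}(x)\le\tau_{B(x,2R)}(x)$. Split the integral \eqref{mean} at $s_0=\frac12\max\{|x|,1\}$. The part $s<s_0$ is at most $CR^\theta$, by (K) or by the boundedness of $a$ on $B_2$. For $s>s_0$ use $\mu(B(x,s))\le\mu(B_{3s})\le Cs^{N-\alpha}$.
\end{proof}

For $\alpha<N$ we shall work with the condition
\begin{equation}
K^{-1}R^{N-\alpha}\le\mu(B_R)\le KR^{N-\alpha},\qquad \tau_{B_R}\le KR^\theta\qquad(R\ge1).\tag{G}
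\end{equation}

\begin{lemma}\label{poinc}
Assume {\rm(G)}. For $R\ge1$ and $g\in H^1(B_{2R})$,
\[
\int_{B_R}g^2dx\le CR^2\int_{B_{2R}}|\nabla g|^2dx+CR^\alpha\int_{B_R}g^2d\mu,\qquad C=C(N,\alpha,K).
\]
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be the first Dirichlet eigenfunction of $-a^{-1}\Delta$ in $B_{2R}$, with eigenvalue $\lambda_1$. Then $\phi\le\lambda_1\|\phi\|_\infty\tau_{B_{2R}}$, so $\lambda_1\ge cR^{-\theta}$. Let $\bar g$ be the Lebesgue mean of $g$ on $B_{2R}$. Applying the eigenvalue bound to a cut-off of $g-\bar g$ and using the Poincar\'e inequality, we get
\[
\int_{B_R}|g-\bar g|^2d\mu\le CR^\theta\int_{B_{2R}}|\nabla g|^2dx .
\]
Thus $R^{N-\alpha}\bar g^2\le C\int_{B_R}g^2d\mu+CR^\theta\int_{B_{2R}}|\nabla g|^2dx$. Multiply by $R^\alpha$ and use the Poincar\'e inequality again.
\end{proof}

Let $P_t^n$ be the Dirichlet semigroup of $a^{-1}\Delta$ in $B_n$, with values extended by zero. It is positive, selfadjoint in $L^2(d\mu)$, and contractive in $L^1(d\mu)$ and $L^\infty$. For bounded $f\ge0$ let $P_tf$ be the increasing limit of $P_t^nf$. If $a$ and $f$ are smooth, then $P_tf$ is a smooth solution on $\R^N\times[0,\infty)$. We use the comparison principle for continuous weak sub- and supersolutions in bounded cylinders. If $a\ge c\lr{x}^{-\alpha}$, then
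\begin{equation}\label{Theta}
\Theta=C_*t+\lr{x}^\theta
\end{equation}
is a supersolution for large $C_*$. In that case, adding $\ep\Theta$ extends the comparison principle to bounded functions on $\R^N\times[0,T]$.

\section{Existence of supersolutions to $\pa_tU=D(x)\Delta U$}

\subsection{Elliptic barriers}

\begin{definition}
\emph{Barriers of order $k>0$} are functions $\psi_r\in C^2(\R^N)$, $r\ge1$, such that
\[
\mathbf 1_{B_r}\le\psi_r\le K(1+|x|/r)^{-k},\qquad \Delta\psi_r\le Kr^{-\theta}a\psi_r
\]
with $K$ independent of $r$. They are \emph{two-sided} if also $\psi_r\ge K^{-1}(1+|x|/r)^{-k}$.
\end{definition}

Barriers for $a$ are also barriers for any function comparable to $a$.

\begin{lemma}\label{HtoB}
Condition {\rm(H)} yields two-sided barriers of order $m$. If $a\ge c\lr{x}^{-\alpha}$, there are smooth barriers of every order.
\end{lemma}
\begin{proof}
Take $\psi_r=F(Br^mw)$, with $B$ independent of $r$ and so large that $Br^mw\ge2$ on $B_r$. Then $\psi_r=1$ on $B_r$. Outside $B_r$ we apply \eqref{trunc} with $V=Cr^{-\theta}a$. For the second assertion use $w=\lr{x}^{-k}$ and $k$ in place of $m$.
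\end{proof}

Decay faster than that of the fundamental solution forces $\mu$ to be large.

\begin{lemma}\label{lower}
Suppose there are two-sided barriers of order $m>(N-2)_+$. Then there are $\Lambda\ge2$ and $c>0$ such that, for $R\ge1$ and $A_R=\{R<|x|<\Lambda^2R\}$,
\[
\tau_{A_R}\ge cR^\theta\ \text{ on }\pa B_{\Lambda R},\qquad \mu(A_R)\ge cR^{N-\alpha}.
\]
In particular, if also {\rm(K)} holds and $\alpha<N$, then {\rm(G)} holds.
\end{lemma}
\begin{proof}
The function $\psi_R+K^2R^{-\theta}\tau_{A_R}$ is superharmonic in $A_R$. It therefore dominates the harmonic function which equals $1$ on $\pa B_R$ and $0$ on $\pa B_{\Lambda^2R}$. On $\pa B_{\Lambda R}$ this gives
\[
K\Lambda^{-m}+K^2R^{-\theta}\tau_{A_R}\ge\tfrac12\Lambda^{-(N-2)_+}.
\]
The first claim follows for large $\Lambda$.

The derivative of the spherical mean $\bar\tau(s)$ of $\tau_{A_R}$ vanishes somewhere in $(R,\Lambda^2R)$. Hence $|\bar\tau'(s)|\le Cs^{1-N}\mu(A_R)$, and $cR^\theta\le\bar\tau(\Lambda R)\le CR^{2-N}\mu(A_R)$. The last assertion now follows from Lemma \ref{lemK}.
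\end{proof}

The next lemma shows that the order of the barriers improves by itself. This is what lets us treat the given $\sigma$ with no loss.

\begin{lemma}\label{improve}
Assume {\rm(K)}, $\alpha<N$, and that there are two-sided barriers of order $m>(N-2)_+$. Then there are smooth barriers of some order $k>m$.
\end{lemma}
\begin{proof}
Replacing $a$ by a comparable function, we may assume that $a$ is smooth. Fix $r\ge1$ and put $\psi=\psi_r$, $\lambda=Kr^{-\theta}$. By exhaustion there is a solution $g$ of
\[
\Delta g=2\lambda ag\ \text{ in }\{|x|>r\},\qquad g=1\ \text{ on }\pa B_r,\qquad 0\le g\le\psi .
\]
We claim that there is $\kappa\in(0,1)$, independent of $r$, such that for $R\ge r$ and $B>0$,
\begin{equation}\label{gain}
g\le B\psi\ \text{ for }|x|\ge R\quad\Longrightarrow\quad g\le(1-\kappa)B\psi\ \text{ for }|x|\ge\Lambda R .
\end{equation}

In $A_R$ the function $z=\psi-g/B\ge0$ satisfies $-\Delta z\ge\lambda a(\psi-2z)$. Let $p=\inf_{A_R}\psi$. Since the barriers are two-sided, $\psi\le Cp$ on $A_R$. Put $\zeta=\delta pR^{-\theta}\tau_{A_R}$. By Lemma \ref{lemK} we can fix $\delta\le K/2$, independent of $r$ and $R$, so that $\zeta\le p/4$. On the open set $\{z<\zeta\}\subset A_R$ we have
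\[
-\Delta z\ge\tfrac12\lambda ap\ge\delta pR^{-\theta}a=-\Delta\zeta,
\]
and $z=\zeta$ on its boundary. So this set is empty. Lemma \ref{lower} now gives $z\ge c\delta p\ge\kappa\psi$ on $\pa B_{\Lambda R}$. Since $g$ and $\psi$ tend to $0$ at infinity, the maximum principle for $2\lambda a-\Delta$ yields \eqref{gain}.

Iterating, $g\le C(r/|x|)^k$, where $\Lambda^{m-k}=1-\kappa$. By \eqref{trunc}, the functions $F(4g)$, extended by $1$ to $B_r$, are smooth barriers of order $k$.
\end{proof}

\subsection{Decay of solutions of the parabolic equation}

\begin{proposition}\label{decay}
Assume {\rm(G)} and that there are barriers of order $k$, both with constant $K$. Let $0<\nu\le\gamma$ and $\theta\nu<k$. Then for $r\ge1$,
\begin{equation}\label{ball}
P_t\mathbf 1_{B_r}(x)\le C(1+r^{-\theta}\Psi)^{-\nu},\qquad C=C(N,\alpha,k,\nu,K).
\end{equation}
\end{proposition}
\begin{proof}
The hypotheses, including $K$, are preserved when $a$ is replaced by $r^\alpha a(r\,\cdot)$ and $t$ by $t/r^\theta$. So we may take $r=1$. Let $f\in C_c^\infty(B_1)$, $0\le f\le1$, and $u=P_t^nf$. Since $u$ decays exponentially in $t$,
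\[
M=\sup\Psi^\nu u<\infty .
\]
It suffices to bound $M$ independently of $n$ and $f$.

\emph{Step 1: an averaged bound.} We have $\int u^2d\mu\le\|u\|_\infty\int u\,d\mu\le CMt^{-\nu}$. By the spectral theorem,
\[
\int(u^2+t^2u_t^2)\,d\mu+t\int(|\nabla u|^2+t^2|\nabla u_t|^2)\,dx\le CMt^{-\nu}.
\]
Let $R\ge1$, $b>1$ and $J=[R^\theta/b,\,bR^\theta]$. For $t\in J$, Lemma \ref{poinc} and $\nu\le\gamma$ give
\[
R^{-N}\int_{B_R}(u^2+t^2u_t^2)\,dx\le C_bMR^{-\theta\gamma-\theta\nu}\le C_bMR^{-2\theta\nu}.
\]
The Sobolev inequality in $t$ and the Schwarz inequality in $x$ now yield
\begin{equation}\label{avg}
R^{-N}\int_{B_R}\sup_{t\in J}u(y,t)\,dy\le C_bM^{1/2}R^{-\theta\nu}.
\end{equation}
The square root of $M$ here will allow us to close the estimate.

\emph{Step 2: early times.} Let $\rho\ge1$. Outside $B_\rho$, compare $u$ with the supersolution $M\rho^{-\theta\nu}e^{Kt/\rho^\theta}\psi_\rho$. This gives
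\begin{equation}\label{early}
u(y,t)\le CM\rho^{-\theta\nu}(\rho/|y|)^k\qquad(|y|\ge\rho,\ t\le\rho^\theta).
\end{equation}

\emph{Step 3: the inner region.} Let $\ep\in(0,1)$, and suppose that $|x|^\theta\le\ep t$ and $R=(\ep t)^{1/\theta}\ge1$. Put $u^*=\sup_{t/2\le t'\le t}u(\cdot,t')$. For $0<s<R$ let $H_s$ be harmonic in $B(x,s)$ with boundary values $u^*$. By (G), the function $\phi=1+\tau_{B_{2R}}/\|\tau_{B_{2R}}\|_\infty$ takes values in $[1,2]$ and satisfies $-\Delta\phi\ge cR^{-\theta}a\phi$. By comparison on $(B(x,s)\cap B_n)\times[t/2,t]$,
\[
u(\cdot,t')\le H_s+M(t/2)^{-\nu}e^{-c(t'-t/2)/R^\theta}\phi .
\]
Evaluate this at $(x,t)$, use the mean value property of $H_s$, and average in $s$. We find that $u(x,t)$ is at most the mean of $u^*$ over $B(x,R)$ plus $CMt^{-\nu}e^{-c/(2\ep)}$. By \eqref{avg} on $B_{2R}$,
\begin{equation}\label{inner}
\Psi^\nu u(x,t)\le C_\ep M^{1/2}+Ce^{-c/(2\ep)}M .
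\end{equation}

\emph{Step 4: the outer region.} Let $\delta\in(0,\frac12)$, and suppose that $|x|^\theta>\ep t$ and $R=|x|\ge1/\delta$. Now put $u^*=\sup_{0\le t'\le t}u(\cdot,t')$. Since $f=0$ on $B(x,R/2)$, comparison with $H_s$ alone shows that $u(x,t)$ is at most the mean of $u^*$ over $B(x,R/2)$. For $t'\le(\delta R)^\theta$ use \eqref{early} with $\rho=\delta R$. For $(\delta R)^\theta\le t'\le R^\theta/\ep$ use \eqref{avg} on $B_{2R}$. As $\Psi\le CR^\theta/\ep$, we obtain
\begin{equation}\label{outer}
\Psi^\nu u(x,t)\le C_{\ep,\delta}M^{1/2}+C\ep^{-\nu}\delta^{k-\theta\nu}M .
\end{equation}

Choose first $\ep$ and then $\delta$ so that the coefficients of $M$ in \eqref{inner} and \eqref{outer} are at most $\frac12$. At the points not covered by Steps 3 and 4, $\Psi$ is bounded and $u\le1$. Hence $M\le C+CM^{1/2}+M/2$, and $M\le C$.
\end{proof}

We have $(1+|x|/r)^{-\ell}\le C\sum_{j\ge0}2^{-j\ell}\mathbf 1_{B_{2^jr}}$ for $\ell>0$. Summing \eqref{ball} with an exponent larger than $\nu$ gives, under the same hypotheses,
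\begin{equation}\label{poly}
P_t\big[(1+|\cdot|/r)^{-\theta\nu}\big]\le C(1+r^{-\theta}\Psi)^{-\nu}\qquad\text{if }0<\nu<\min\{\gamma,k/\theta\}.
\end{equation}
Summing it with $\nu=\gamma$ gives
\begin{equation}\label{endpoint}
P_t\big[\lr{\cdot}^{-\ell}\big]\le C(1+t)^{-\gamma}\qquad\text{if }\ell>N-\alpha\text{ and }k>N-\alpha .
\end{equation}

\subsection{Construction of supersolutions}

We make no attempt to prove \eqref{deriv} for the solution in \eqref{poly}. Instead we smooth in time at each scale and glue the scales by a regularized minimum. The gluing follows Richberg's method for plurisubharmonic functions \cite{Ri}.

\begin{proposition}\label{glue}
Assume {\rm(G)} and that there are smooth barriers of order $k$. If $0<\beta<\min\{\gamma,k/\theta\}$, then some $U\in C^\infty(\R^N\times[0,\infty))$ satisfies \eqref{super}, \eqref{deriv} and \eqref{strict}.
\end{proposition}
\begin{proof}
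Suppose first that $a$ is smooth. All constants below depend only on $N,\alpha,\beta,k,K$. Fix $\nu$ with $\beta<\nu<\min\{\gamma,k/\theta\}$. For $\lambda=r^\theta\ge1$ define
\[
h_\lambda=\begin{cases}e^{K(t/\lambda-2)}\psi_r,&0\le t\le2\lambda,\\ P_{t-2\lambda}\psi_r,&t\ge2\lambda,\end{cases}
\qquad V_\lambda(x,t)=\int_0^1\varphi(s)h_\lambda(x,t+\lambda s)\,ds,
\]
where $0\le\varphi\in C_c^\infty(0,1)$ and $\int\varphi=1$. The function $h_\lambda$ is continuous, and it is a smooth supersolution on each side of $t=2\lambda$. So $V_\lambda$ is a smooth nonnegative supersolution. By \eqref{poly},
\[
V_\lambda+\lambda|\pa_tV_\lambda|\le C_1(1+\Psi/\lambda)^{-\nu},\qquad V_\lambda\ge c_1\ \text{ where }\Psi\le\lambda .
\]
Let $\kappa=c_1/12$, let $\lambda_j=\Gamma^j$ with $\Gamma$ large, and put
\[
U_j=\lambda_j^{-\beta}V_{\lambda_j}+\kappa\lambda_{j+1}^{-\beta}\Big(1+\frac t{\lambda_{j+2}}\Big),\qquad j\ge0 .
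\]
For $j\ge1$ we have
\begin{align*}
U_{j-1}&\le(C_1\Gamma^{\beta-\nu}+2\kappa)\lambda_j^{-\beta},& U_j&\ge c_1\lambda_j^{-\beta}&&\text{on }\{\Psi=\lambda_j\},\\
U_j&\le(C_1\Gamma^{-\nu}+2\kappa\Gamma^{-\beta})\lambda_j^{-\beta},& U_{j-1}&\ge\kappa\lambda_j^{-\beta}&&\text{on }\{\Psi=\lambda_{j+1}\}.
\end{align*}
Fix $\Gamma$ so that $U_{j-1}\le U_j/3$ on the first set and $U_j\le U_{j-1}/3$ on the second. On $\{\lambda_j\le\Psi\le\lambda_{j+2}\}$ we have
\begin{equation}\label{pieces}
U_j\asymp\Psi^{-\beta},\qquad|\pa_tU_j|\le C\Psi^{-\beta-1},\qquad a\pa_tU_j-\Delta U_j\ge ca\Psi^{-\beta-1}.
\end{equation}

The function $G(p,q)=qF(p/q)$ is smooth and concave on $(0,\infty)^2$, and $G\asymp\min\{p,q\}$. It equals $p$ if $p\le q/2$, and $q$ if $q\le p/2$. Moreover $G_p,G_q\in[0,1]$ and $G_p+G_q\ge\frac14$. Define
\[
U=U_0\ \text{ on }\{\Psi\le\lambda_1\},\qquad U=G(U_{j-1},U_j)\ \text{ on }\{\lambda_j\le\Psi\le\lambda_{j+1}\},\quad j\ge1 .
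\]
Then $U=U_{j-1}$ in a neighbourhood of $\{\Psi=\lambda_j\}$, so $U$ is smooth. By the chain rule and the concavity of $G$, it inherits the three estimates \eqref{pieces}.

If $a$ is only continuous, choose a smooth $\tilde a$ with $|\tilde a-a|\le\ep a$, where $\ep\le\frac12$. The hypotheses hold for $\tilde a$ with constant $2K$. The function $U$ built from $\tilde a$ satisfies
\[
a\pa_tU-\Delta U\ge(c/2-C\ep)\,a\Psi^{-\beta-1}
\]
with $c$ and $C$ independent of $\ep$. It remains to take $\ep$ small.
\end{proof}

When $2\sigma\le N-2$, no lower bound for $\mu$ is available. We use monotonicity in time instead.

\begin{proposition}\label{small}
If {\rm(K)} holds and $2\sigma\le N-2$, then assertion (b) of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Choose a smooth $b\ge a$ with $b\asymp a+\lr{x}^{-\alpha}$. By Lemmas \ref{lemK} and \ref{HtoB}, $b$ satisfies (G) and has barriers of every order. In this proof $P_t$ and $\Theta$ refer to $b$.

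The function $w=F(2|x|^{2-N})$ is smooth and superharmonic, and $0\le f=-b^{-1}\Delta w\in C_c^\infty(\R^N)$. Put $Z=w-\int_0^tP_sf\,ds$. It solves $b\pa_tZ=\Delta Z$ with initial value $w$, and it is bounded on bounded time intervals. Hence $Z=P_tw$. Since $N-2=\theta(\gamma-1)$, estimates \eqref{poly} and \eqref{ball} give
\[
Z\le C\Psi^{1-\gamma},\qquad 0\le-\pa_tZ=P_tf\le C\Psi^{-\gamma}.
\]
A convex decreasing function of the supersolution $\Theta$ is a subsolution, so $Z\ge c\Theta^{1-\gamma}$. Thus $Z\asymp\Psi^{1-\gamma}$. Finally $a\pa_tZ-\Delta Z=(a-b)\pa_tZ\ge0$. The concave power $U=Z^{2\sigma/(N-2)}$ has the required properties.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{nec}
If $\sigma$ is admissible, then {\rm(K)} holds, there are two-sided barriers of order $m=2\sigma$, and $m<N-\alpha$.
\end{proposition}
\begin{proof}
Let $U$ satisfy \eqref{super}, and fix $R_0\ge1$ with $\{|x|\ge R_0\}\subset\Omega$.

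\emph{Condition {\rm(K)}.} Let $R=|x|\ge2R_0$ and $\phi=\int_0^{TR^\theta}U\,dt$. If $T$ is a large constant, then on $B(x,R/2)$
\[
-\Delta\phi\ge a\big(U(\cdot,0)-U(\cdot,TR^\theta)\big)\ge cR^{-m}a,\qquad 0\le\phi\le CR^{\theta-m}.
\]
Hence $\tau_{B(x,R/2)}\le CR^m\phi\le CR^\theta$. By \eqref{mean} this is (K). The range $1\le|x|\le2R_0$ is covered by the continuity of $a$.

\emph{Barriers.} With $\varphi$ as in Proposition \ref{glue}, put
\[
g_r(x)=r^m\int_0^1\varphi(s)\,U\big(x,r^\theta(1+s)\big)\,ds,\qquad|x|\ge R_0 .
\]
Then $g_r\asymp(1+|x|/r)^{-m}$ uniformly in $r\ge1$. Integration by parts in $s$ gives
\[
\Delta g_r\le-r^{m-\theta}a\int_0^1\varphi'(s)\,U\big(x,r^\theta(1+s)\big)\,ds\le Cr^{-\theta}ag_r .
\]
Choose $B$, independent of $r$, so that $Bg_r\ge2$ for $R_0\le|x|\le\max\{2R_0,r\}$. The functions $F(Bg_r)$, extended by $1$, are two-sided barriers.

\emph{The range of $m$.} If $\Omega=\R^N$, let $O=\R^N$ and $h\equiv1$. Otherwise let $O=\{|x|>R_0\}$ and $h(s)=\int_{R_0}^s\rho^{1-N}d\rho$. In both cases $h(|x|)$ is harmonic in $O$, and for large $R$ we have $h(2R)\le Ch(\sqrt R)\le C\log R$.

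Let $\zeta=h(|x|)\xi(x/R)$, where $0\le\xi\in C_c^\infty(B_2)$ and $\xi=1$ on $B_1$. The boundary term in Green's formula is nonnegative, since $h(R_0)=0$ and $h'>0$ in the exterior case. Therefore
\[
\frac d{dt}\int_OU\zeta\,d\mu\ge\int_OU\Delta\zeta\,dx\ge-Ch(2R)R^{N-2-m}.
\]
Integrating over $0<t<R^\theta$, we get
\begin{equation}\label{mass}
\int_{O\cap B_R}h(|x|)\lr{x}^{-m}d\mu\le Ch(2R)R^{-m}\big(\mu(B_{2R})+R^{N-\alpha}\big).
\end{equation}
If $m>N-\alpha$, the right side tends to $0$ by Lemma \ref{lemK}, which is absurd. If $m=N-\alpha$, the right side is at most $Ch(\sqrt R)$. In this case $m>(N-2)_+$, so Lemma \ref{lower} applies to the annuli between the radii $\sqrt R$ and $R$. It shows that the left side is at least $c\,h(\sqrt R)\log R$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (a) and (c) implies that $m<N-\alpha$, that (K) holds, and that there are two-sided barriers of order $m$. This is the content of Proposition \ref{nec} and Lemma \ref{HtoB}.

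These three properties imply (b). For $m\le N-2$ use Proposition \ref{small}. For $m>N-2$, Lemma \ref{lower} gives (G) and Lemma \ref{improve} gives smooth barriers of order $k>m$. Then Proposition \ref{glue} gives (b) and \eqref{strict}. If $D\le C\lr{x}^\alpha$, Proposition \ref{glue} applies to every $m<N-\alpha$, by Lemmas \ref{lemK} and \ref{HtoB}.

Conversely, (b) implies (a), and hence (K) and $m<N-\alpha$. It also implies (H) with $w=U(\cdot,0)$, because $D\Delta w\le\pa_tU(\cdot,0)\le C\lr{x}^{-m-\theta}$.
\end{proof}

\subsection{Explicit criteria}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i) and (ii) take $w=\lr{x}^{-m}$, which is superharmonic when $m\le N-2$. In the remaining parts it suffices to construct $w$ for $|x|\ge1$, since any positive $C^2$ extension then satisfies (H).

(iii) Necessity follows from Proposition \ref{nec} and Lemma \ref{lower}. Conversely, let $\mu(B_R)\asymp R^{N-\alpha}$. By symmetry, $\mu(B(x,s))\le C(s/|x|)^{N-1}\mu(B_{2|x|})$ for $s\le|x|/2$, which gives (K). Since $m>N-2$,
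\[
J(s)=\int_{|y|>s}|y|^{-m-\theta}d\mu\asymp s^{N-2-m}\qquad(s\ge1).
\]
So $w=\int_{|x|}^\infty s^{1-N}J(s)\,ds\asymp|x|^{-m}$. As $\Delta w=|S^{N-1}|\,a|x|^{-m-\theta}$, (H) holds.

(iv) Concave powers of supersolutions are supersolutions, so the set is an interval. If it is nonempty, it contains $(0,N-2]$ by (ii). It has no largest element above $(N-2)_+$, by Lemma \ref{improve} and Proposition \ref{glue}.

Now let $N\ge3$ and $N-2<m_*\le N-\alpha$. The first Dirichlet eigenvalue of a cap in $S^{N-1}$ varies continuously over $(0,\infty)$. Choose a cap $\Sigma$ whose eigenvalue is $m_*(m_*-N+2)$, with eigenfunction $Y_1>0$. Let $\mathcal C$ be the cone over $\Sigma$ and put
\[
a(x)=\lr{x}^{-\alpha-1}\big(1+\operatorname{dist}(x,\mathcal C)\big).
\]
Then $a\le C\lr{x}^{-\alpha}$ and $\mu(B_R)\asymp R^{N-\alpha}$.

For $m<m_*$, take a slightly larger cap whose eigenvalue still exceeds $m(m-N+2)$. Let $Y>0$ be smooth on $S^{N-1}$ and equal to the first eigenfunction of this cap near $\overline\Sigma$. Then $w=|x|^{-m}Y(x/|x|)$ is superharmonic in a conical neighbourhood of $\overline{\mathcal C}\setminus\{0\}$. Outside this neighbourhood $a\asymp\lr{x}^{-\alpha}$. So (H) holds.

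Suppose that (H) holds with $m=m_*$. Then $\Delta w\le C|x|^{-m-3}$ in $\mathcal C$. The function $z(\ell)=e^{m\ell}\int_\Sigma w(e^\ell\omega)Y_1(\omega)\,d\omega$ is bounded for $\ell\ge0$. Green's formula on $\Sigma$ gives
\[
z''-(2m-N+2)z'\le Ce^{-\ell}-e^{m\ell}\int_{\pa\Sigma}w(e^\ell\omega)\,|\pa_nY_1|\,dS\le Ce^{-\ell}-c .
\]
Integrating once gives $z'(\ell)\le C-c\ell$. This contradicts the boundedness of $z$.
\end{proof}

\section{Application to diffusion equations}

Let $-L$ be the selfadjoint operator in $L^2(\Omega,d\mu)$ associated with the closure of the form $\int_\Omega|\nabla g|^2dx$ on $C_c^\infty(\Omega)$, and let $T(t)=e^{tL}$. This semigroup is positive and contractive in $L^1(d\mu)$. It is dominated by $P_t$, and it equals $P_t$ when $\Omega=\R^N$.

\begin{proof}[Proof of Proposition \ref{heat}]
The Schwarz inequality for positive operators gives
\[
|T(t)f|^2\le P_t\big[\lr{\cdot}^{-2\sigma}\big]\;T(t)\big[\lr{\cdot}^{2\sigma}f^2\big].
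\]
The $\mu$-integral of the second factor is at most $\|\lr{x}^\sigma f\|_\mu^2$. If $\sigma$ is admissible, comparison with the function $U$ of Theorem \ref{main}(b) bounds the first factor by $C\Psi^{-\beta}$. In the second case, \eqref{endpoint} bounds it by $C(1+t)^{-\gamma}$.
\end{proof}

\section{Application to damped wave equations}

We now assume the hypotheses of Theorem \ref{wave}. By cut-off and mollification, it suffices to prove the upper bounds for $u_0,u_1\in C_c^\infty(\Omega)$. The solution of \eqref{dw} then has bounded support on bounded time intervals and lies in $C^2([0,\infty);L^2)\cap C^1([0,\infty);H_0^1)\cap C([0,\infty);H^2)$. This justifies the computations below. For general data the solution is the limit of such solutions. All spatial integrals are over $\Omega$.

\subsection{Weighted energy estimates}

The scheme is that of \cite{SW21}, with a strict supersolution as in \cite{SW22}.

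\begin{proof}[Proof of Theorem \ref{wave}(i)]
Let $U$ satisfy \eqref{super}, \eqref{deriv} and \eqref{strict}. For a parameter $R\ge1$ put
\[
\Phi=U(x,t+R^\theta),\quad Q=\Psi+R^\theta,\quad \omega=t+R^{2-2\alpha_+}(R+\lr{x})^{\alpha_+},\quad q=\omega Q^\beta .
\]
With constants independent of $R$, we have $\Phi\asymp Q^{-\beta}$ and
\[
\omega\le CQ,\qquad a\omega\ge cR^{2-2\alpha_+},\qquad|\nabla\omega|^2\le Ca\omega,\qquad|\nabla Q|^2\le CaQ .
\]
Hence $aQ\ge c$, $q_t\le CQ^\beta$ and $|\nabla q|^2\le CaqQ^\beta$. So $I_1=\int(|\nabla u|^2+u_t^2)q\,dx$ satisfies
\begin{align}
I_1'&=\int\big(-2au_t^2q-2u_t\nabla u\cdot\nabla q+(|\nabla u|^2+u_t^2)q_t\big)dx\notag\\
&\le-\int au_t^2q\,dx+C\int(|\nabla u|^2+u_t^2)Q^\beta dx .\label{I1}
\end{align}

For a weight $z$, the quantity $I[z]=\int(2uu_t+au^2)z\,dx$ satisfies
\begin{equation}\label{Iz}
I[z]'=2\int(u_t^2+u\Delta u)z\,dx+\int(2uu_t+au^2)z_t\,dx .
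\end{equation}
For $z=1/\Phi$ we use the identity
\[
2\int\frac{u\Delta u}\Phi\,dx=-2\int\Phi\,\Big|\nabla\frac u\Phi\Big|^2dx+\int\frac{u^2\Delta\Phi}{\Phi^2}\,dx .
\]
Together with \eqref{deriv}, \eqref{strict} and $|uu_t|Q^{\beta-1}\le\ep au^2Q^{\beta-1}+C_\ep u_t^2Q^\beta$, it gives
\[
I[1/\Phi]'\le C\int u_t^2Q^\beta dx-c\int au^2Q^{\beta-1}dx .
\]
For $z=Q^\beta$, integration by parts and $|\nabla Q|^2\le CaQ$ give
\[
I[Q^\beta]'\le C\int u_t^2Q^\beta dx-\int|\nabla u|^2Q^\beta dx+C\int au^2Q^{\beta-1}dx .
\]
Let $I=I[1/\Phi]+\ep_1I[Q^\beta]+\ep_2I_1$. Choose $\ep_1$ and then $\ep_2$ small, independently of $R$. By \eqref{I1} and the last two estimates,
\[
I'\le-\ep_2\int au_t^2q\,dx+C\int u_t^2Q^\beta dx .
\]
Now $Q^\beta\le CR^{2\alpha_+-2}aq$. So for large $R$ we have $I'\le-\frac{\ep_2}2\int au_t^2q\,dx$. The same inequality, with $2|uu_t|\le\frac12au^2+2u_t^2/a$, shows that $I\asymp I_1+\int au^2Q^\beta dx$ for large $R$. Fix such an $R$. Then $Q\asymp\Psi$ and $\omega\asymp\omega_0$, and integration in $t$ finishes the proof.
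\end{proof}

\subsection{Diffusion phenomena and optimal decay}

As in \cite{RTY,SW16}, we regard \eqref{dw} as a perturbed parabolic equation.

\begin{proof}[Proof of Theorem \ref{wave}(ii)]
We may assume $E_\sigma=1$. By (i) and Proposition \ref{heat} we may also assume $t\ge2$. Put $\sigma'=\sigma-\alpha_+\vartheta/2\ge0$, so that $\sigma'/\theta+\vartheta/2=\beta/2+\eta$. Since $\omega_0\ge(1+t)^\vartheta\lr{x}^{\alpha_+(1-\vartheta)}$ and $\Psi^\beta\ge\lr{x}^{\alpha_+\vartheta}\Psi^{2\sigma'/\theta}$,
\begin{equation}\label{weight}
a\,\omega_0\Psi^\beta\ge c(1+t)^\vartheta\Psi^{2\sigma'/\theta}\ge c(1+t)^{\beta+2\eta}.
\end{equation}
By (i), the function $g=a^{-1}u_t$ therefore satisfies
\begin{equation}\label{g}
\|\lr{x}^{\sigma'}g(t)\|_\mu\le C(1+t)^{-\vartheta/2},\qquad\|g(t)\|_\mu\le C(1+t)^{-\beta/2-\eta}.
\end{equation}
Equation \eqref{dw} reads $\pa_t(u+g)=Lu$. Differentiating $T(t+1-s)(u+g)(s)$ in $s$ and integrating over $(0,t)$, we obtain
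\[
u(t)-v(t)=(1-T(1))\big(u(t)-v(t)\big)-T(1)g(t)-\int_0^tLT(t+1-s)g(s)\,ds .
\]
By the spectral theorem, the first term has norm at most $\|\nabla u(t)\|_{L^2}+\|\nabla v(t)\|_{L^2}$. This is at most $Ct^{-\beta/2-1/2}$, by (i), Proposition \ref{heat} and $\|\nabla v(t)\|_{L^2}\le Ct^{-1/2}\|v(t/2)\|_\mu$. Note that $\eta\le\frac12$.

The second term is covered by \eqref{g}. Since $\|LT(s)\|\le1/s$, the integral over $(t/2,t)$ has norm at most $Ct^{-\beta/2-\eta}\log(2+t)$. For the integral over $(0,t/2)$, use Proposition \ref{heat} with $\sigma'$, or contractivity if $\sigma'=0$. Its norm is at most
\[
\frac Ct\int_0^{t/2}\|T(t/4)g(s)\|_\mu\,ds\le Ct^{-1-\sigma'/\theta}\int_0^{t/2}(1+s)^{-\vartheta/2}ds\le Ct^{-\beta/2-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}(iii)]
Again let $E_\sigma=1$ and $t\ge2$. Apply (i) and (ii) with an exponent $\sigma_1<(N-\alpha)/2$, so close to $(N-\alpha)/2$ that the corresponding $\beta$ and $\eta$ satisfy $\beta+2\eta>\gamma$. Then $\|u-v\|_\mu=o(t^{-\gamma/2})$. By Proposition \ref{heat}, \eqref{g} and \eqref{weight},
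\[
\|u(t)\|_\mu^2+\|g(t)\|_\mu^2+\int_{t/2}^t\!\int u_t^2\,dx\,ds\le Ct^{-\gamma}.
\]
Integrate \eqref{Iz} with $z=1$ over $(t/2,t)$ and use $|\int uu_t\,dx|\le\|u\|_\mu\|g\|_\mu$. This gives $\int_{t/2}^t\mathcal E(s)\,ds\le Ct^{-\gamma}$. As $\mathcal E$ is nonincreasing, $\mathcal E(t)\le Ct^{-\gamma-1}$.

For the lower bounds let $\Omega=\R^N$. Since $2\sigma>N-\alpha$, the function $v_0=u_0+a^{-1}u_1$ lies in $L^1(d\mu)$. Comparison gives $0\le1-P_t\mathbf 1_{B_R}\le\Theta/R^\theta$, with $\Theta$ from \eqref{Theta}. By symmetry of $P_t$,
\[
\Big|\int v_0\,d\mu-\int_{B_R}v(t)\,d\mu\Big|\le\int|v_0|\min\{1,\Theta/R^\theta\}\,d\mu .
\]
Take $R^\theta=Bt$. As $t\to\infty$, the upper limit of the right side is at most $C_*B^{-1}\int|v_0|\,d\mu$. If $\int v_0\,d\mu\ne0$ and $B$ is large, it follows that $\|v(t)\|_\mu\ge c\mu(B_R)^{-1/2}\ge ct^{-\gamma/2}$ for large $t$. The same then holds for $u$.

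Finally, $\mathcal E(t)\ge2\int_t^\infty\|u_t\|_\mu^2\,ds$. So for a large constant $B'$ and large $t$,
\[
ct^{-\gamma/2}\le\|u(t)\|_\mu-\|u(B't)\|_\mu\le\big(B't\,\mathcal E(t)\big)^{1/2}.
\]
This is the lower bound for $\mathcal E$.
\end{proof}

\end{document}
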